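\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{{\rm e}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ropt}{r_{\rm opt}}

\title{Diffusive search for a multi-state gated target with resetting:\\ detailed balance and uniqueness of the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mean first passage time (MFPT) of a Brownian searcher that is reset at a rate $r$, together with a Markov gate that controls the reactivity of its target. The target is the end wall of a channel or a sphere in any dimension. The gate has any finite number of states, each with its own pattern of surface reactivity. We prove that, if the gate obeys detailed balance, the MFPT is a strictly convex function of $r$ divided by a concave one. Hence there is exactly one optimal resetting rate, it lies between bounds that do not depend on the gate, and the coefficient-of-variation criterion for resetting to help is necessary as well as sufficient. Detailed balance cannot be dropped: a cyclic three-state gate violates the criterion, and a gate with $2n+1$ states can produce $n+1$ local optima. We then settle two effects that were observed numerically for two-state gates. First, on an interval, the relative gain from resetting peaks at a nonzero closing rate if and only if the opening rate is below a critical value, and the closing rates at which resetting helps form a single window. Second, for a sphere, the factor by which gating multiplies the number of search attempts increases strictly with the dimension and saturates at the inverse open probability.
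\end{abstract}

\section{Introduction}

Many searches in chemistry and cell biology can be shortened by abandoning unsuccessful attempts. The standard model is a Brownian particle that is sent back to its starting point at a Poisson rate $r$ \cite{EM11,EM14,EMS20}. Two questions about the mean first passage time (MFPT) $T_r$ recur. Does resetting help at all, and is there a single best rate? Weak resetting helps if the coefficient of variation (CV) of the first passage time (FPT) without resetting exceeds one \cite{Reuveni16,PR17}. This test is only local, since $T_r$ can have several minima and the best rate can jump as a parameter is varied \cite{Rotbart15,PP19,JDB24}. When $T_r$ is a sufficiently simple explicit function, uniqueness can be checked by differentiation, see for example \cite{Mazzolo26}.

A separate body of work concerns gated reactions, in which the target fluctuates between conformations of different reactivity \cite{Szabo82,ZS96,SSW96,Scher24}. Bressloff \cite{B20} combined the two mechanisms. He calculated $T_r$ for a two-state gate that is reset along with the searcher, both on an interval and for a sphere in $\R^d$. His plots showed that the relative gain from resetting on the interval can first rise and then fall as the gate is made to close more often, and that gating makes the MFPT for the sphere more sensitive to $d$. Later studies treated a gate that is unaffected by resetting \cite{MB21,B26}, a constant drift \cite{Biswas23}, and a partially reactive open state \cite{B22}. These papers all use two-state gates and, outside limiting cases, examine the optimum numerically. A protein, however, may have many conformations and be reactive only on patches, in which case $T_r$ has no closed form.

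In this paper we answer both questions for every such target in the two geometries of \cite{B20}, assuming only that the gate obeys detailed balance and that a patchy target is randomly oriented at each reset. The main step is a factorization
\begin{equation}\label{main}
T_r=\frac{\Phi(r)}{C(r)},
\end{equation}
where $\Phi$ depends only on the geometry and is strictly convex, while $C$ contains all the information about the gate and is concave. It follows that the optimal rate is unique and that the CV test is exact (Result 1). This allows us to determine the phase diagram of the two-state gate on an interval, including a necessary and sufficient condition for the non-monotonic effect of \cite{B20} (Result 2). We also show that both conclusions fail without detailed balance (Result 3), and we give an exact form of the dimension effect (Result 4).

The paper is organized as follows. Section 2 defines the search process. In section 3 we derive (\ref{main}), prove that $C$ is concave, and draw the consequences. The convexity of $\Phi$ is proved in section 4 for the interval and in section 5 for the sphere, and each of these sections then gives the results specific to its geometry.

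\section{Search process with stochastic resetting}

We set the diffusivity to one and write the position of the searcher as $(x,\omega)$, with the target surface at $x=a$ and $\omega\in\Sigma$ a lateral coordinate. There are two geometries.
\begin{itemize}
\item[(I)] The channel $[0,1]\times\Sigma$, with $\Sigma$ a smooth, bounded, connected cross-section. The target is the wall $x=a=0$ and the other walls reflect. If $\Sigma$ is a point, this is the unit interval. We put $A(x)=1$.
\item[(II)] The exterior of a sphere of radius $a$ in $\R^d$, $d\geq1$. Here $x$ is the radius, $\Sigma$ is the set of directions (a point if $d=1$), and $A(x)=(x/a)^{d-1}$.
\end{itemize}
The gate $N(t)$ is an irreducible Markov chain on a finite set, independent of the diffusion, with generator $M$ and stationary distribution $\rho$. It obeys detailed balance if $\rho_mM_{mn}=\rho_nM_{nm}$ for all $m,n$. In state $m$ the target has a measurable reactivity $\kappa_m(\omega)\in[0,\infty]$, and we assume that $\kappa$ does not vanish almost everywhere. Let $\ell_t$ be the local time of the reflected particle on the target. Without resetting, the FPT is
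\begin{equation}\label{fpt}
\calT=\inf\{t:\ B_t>Z\},\qquad B_t=\int_0^t\kappa_{N(t')}(\omega(t'))\,d\ell_{t'},
\end{equation}
where $Z$ is an independent unit exponential variable. Thus $\kappa=0$ is reflecting, $\kappa=\infty$ is absorbing, and other values give a Robin condition.

Initially and at each reset, the searcher is placed at $x=x_r>a$, with $\omega$ uniform on $\Sigma$, and the gate is drawn from $\rho$. If $\kappa$ does not depend on $\omega$, this is the same as resetting to a fixed point. The model of \cite{B20} is the case of a closed state ($\kappa_0=0$) and an open state ($\kappa_1=\infty$), with opening rate $\alpha$ and closing rate $\beta$. We call it the two-state gate and write $\gamma=\alpha+\beta$.

Let $f(s)=\E[\e^{-s\calT}]$. Each attempt succeeds with probability $f(r)$, and renewal theory gives \cite{EMS20,Reuveni16}
\begin{equation}\label{renew}
T_r=\frac{1-f(r)}{rf(r)}.
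\end{equation}
The mean number of attempts is therefore $1+rT_r$. If $T_0=\E[\calT]$ is finite, then $T_r\to T_0$ as $r\to0$, with right derivative $T_0^2-\E[\calT^2]/2$. This derivative is negative exactly when ${\rm CV}>1$.

The geometry enters through the Green's function $G(x,s)=\E_x\int_0^\infty\e^{-st}d\ell_t$. We normalize the local time so that $(AG')'=sAG$ and $G'(a,s)=-1$. With $\eta=\sqrt s$ and $\nu=d/2-1$,
\begin{equation}\label{G}
\text{(I)}\quad G=\frac{\cosh\eta(1-x)}{\eta\sinh\eta},\qquad\qquad
\text{(II)}\quad G=\Big(\frac ax\Big)^{\nu}\frac{K_\nu(\eta x)}{\eta K_{\nu+1}(\eta a)},
\end{equation}
where $K_\nu$ is the modified Bessel function. Finally, define
\begin{equation}\label{defs}
\Gamma(s)=G(a,s),\qquad \Phi(r)=\frac1{rG(x_r,r)},\qquad W(r)=\Gamma(r)-G(x_r,r).
\end{equation}
The quantity $1/\Phi$ is the stationary density of $x$ at a reflecting target under resetting, and $\Phi W$ is the MFPT to an absorbing target with no gate.

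\section{FPT problem for a multi-state gated target}

\subsection{Calculation of the MFPT}

Take $\kappa$ to be bounded for the moment. Let $\av{\cdot}$ be the average over $(m,\omega)$, with $m$ distributed according to $\rho$ and $\omega$ uniform. Let $u(m,\omega)$ be the expectation of $\e^{-s\calT}$ for a particle that starts on the target, and put $j=\kappa(1-u)$. From any starting point, $\E[\e^{-s\calT}]=\E\int_0^\infty\e^{-st-B_t}dB_t$. Inserting
\[
\e^{-B_t}=1-\int_0^t\e^{-(B_t-B_{t'})}dB_{t'}
\]
and using the Markov property at time $t'$ gives
\begin{equation}\label{res}
\E[\e^{-s\calT}]=\E\int_0^\infty\e^{-st}j(N(t),\omega(t))\,d\ell_t .
\end{equation}
For starting points on the target, the right-hand side defines an operator $\calG_s$ acting on $j$. For the reset distribution, the pair $(N(t),\omega(t))$ remains stationary conditional on the path of $x$. Hence
\begin{equation}\label{flux}
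j=\kappa(1-\calG_sj),\qquad f(s)=G(x_r,s)\av j .
\end{equation}
This is a form of the integral equation of Spouge, Szabo and Weiss \cite{SSW96}, and it holds for any gate.

Now assume detailed balance. Then $-M$ has an orthonormal eigenbasis with eigenvalues $\gamma_k\geq0$. The negative Laplacian on $\Sigma$, with Neumann conditions in (I), has an orthonormal eigenbasis with eigenvalues $\lambda_l\geq0$. Denote the products of these eigenfunctions by $e_i$, where $i=(k,l)$ and $e_0=1$. Separation of variables gives $\calG_se_i=\Gamma_i(s)e_i$. Here $\Gamma_i=g(a)$, where $g$ is the finite-energy solution of
\[
(Ag')'=A(s+\gamma_k+V_l)g,\qquad g'(a)=-1,
\]
with $V_l=\lambda_l$ and $g'(1)=0$ in (I), and $V_l=\lambda_l/x^2$ in (II). By Dirichlet's principle,
\begin{equation}\label{dir}
\frac1{\Gamma_i(s)}=\min_{g(a)=1}\int A(x)\big[g'^2+(s+\gamma_k+V_l)g^2\big]dx .
\end{equation}
Thus $0<\Gamma_i\leq\Gamma_0=\Gamma$. Each $1/\Gamma_i$ is a minimum of increasing affine functions of $s$, so it is increasing and concave.

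We next put (\ref{flux}) in variational form, in the spirit of the principles for diffusion-controlled rates in \cite{Doi75}. Consider functions $\varphi$ that vanish where $\kappa=0$ and have $\av{\varphi^2/\kappa}<\infty$. On this space the form
\[
{\mathcal E}(\varphi,\psi)=\av{\varphi\psi/\kappa}+\av{\varphi\,\calG_s\psi}
\]
is symmetric and positive, and (\ref{flux}) says that ${\mathcal E}(\varphi,j)=\av\varphi$. The Cauchy--Schwarz inequality gives $\av\varphi^2\leq\av j\,{\mathcal E}(\varphi,\varphi)$, with equality for $\varphi\propto j$. Therefore $1/\av j=\Gamma(s)+S(s)$, where
\begin{equation}\label{S}
S(s)=\min_{\av\varphi=1}\Big\{\av{\varphi^2/\kappa}+\sum_{i\neq0}\Gamma_i(s)\av{e_i\varphi}^2\Big\}
\end{equation}
is nonnegative and nonincreasing. Substituting into (\ref{renew}), we obtain
\begin{equation}\label{TWS}
T_r=\Phi(r)\,[W(r)+S(r)].
\end{equation}
This is (\ref{main}) with $C=1/(W+S)$.

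For unbounded $\kappa$, replace $\kappa$ by $\min(\kappa,n)$. By monotone convergence in (\ref{fpt}), the corresponding FPTs decrease to $\calT$ as $n\to\infty$. So (\ref{TWS}) remains true, with $S$ the decreasing limit of the functions (\ref{S}).

In geometry (I), the $\Gamma_i(0)$ with $i\neq0$ are bounded, because $\gamma_k+\lambda_l$ is bounded away from zero. Also $\Phi(0)=1$ and $W(0)=x_r-x_r^2/2$. Hence $T_r$ is bounded as $r\to0$. Since $T_r\geq(1-f(r))/r\to T_0$, the MFPT $T_0$ is finite, and (\ref{TWS}) extends continuously to $r=0$.

For the two-state gate the minimizer in (\ref{S}) is $\varphi=\mathbf 1_{m=1}/\rho_1$. Its variance is $\beta/\alpha$, so
\begin{equation}\label{two}
T_r=\Phi(r)\Big[W(r)+\frac\beta\alpha\,\Gamma(r+\gamma)\Big],
\end{equation}
which is a compact form of the solutions in \cite{B20}.

\subsection{Concavity of $C$}

We first show that $1/W$ is concave. Let $\psi_\lambda$ solve $(A\psi')'=-\lambda A\psi$ with $\psi(a)=1$ and $\psi'(a)=0$. The eigenfunction expansion for a diffusion with a regular reflecting endpoint \cite{IM65} states that
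\[
G(x,s)=\int_{[0,\infty)}\frac{\psi_\lambda(x)}{s+\lambda}\,\Pi(d\lambda)
\]
for a positive measure $\Pi$ with $\int\Pi(d\lambda)/(1+\lambda)<\infty$. In both geometries $A'\geq0$. Sonin's classical argument then gives, for $\lambda>0$,
\[
\big(\psi_\lambda^2+\psi_\lambda'^2/\lambda\big)'=-\frac{2A'}{\lambda A}\,\psi_\lambda'^2\leq0,
\]
so $|\psi_\lambda|\leq1$. Also $\psi_0=1$. Consequently
\begin{equation}
W(r)=\int\frac{1-\psi_\lambda(x_r)}{r+\lambda}\,\Pi(d\lambda)
\end{equation}
has a nonnegative numerator. It follows that $W'<0$, and the Cauchy--Schwarz inequality gives $WW''\geq2W'^2$. The latter is the statement $(1/W)''\leq0$.

For bounded $\kappa$, optimizing over the normalization of $\varphi$ turns (\ref{S}) into
\begin{equation}\label{Cvar}
C(r)=\max_\varphi\Big\{2\av\varphi-\av{\varphi^2/\kappa}-W(r)\av\varphi^2-\sum_{i\neq0}\Gamma_i(r)\av{e_i\varphi}^2\Big\}.
\end{equation}
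The function $v^2/c$ is jointly convex in $(v,c)$ for $c>0$, and it is nonincreasing in $c$. So $v^2/c(r)$ is jointly convex in $(v,r)$ whenever $c(r)$ is positive and concave. Apply this with $c=1/W$ and $c=1/\Gamma_i$. The expression in braces is then jointly concave in $(\varphi,r)$, and maximizing over $\varphi$ leaves a concave function of $r$. Concavity survives the limit of unbounded $\kappa$. We conclude that \emph{$C$ is positive, increasing and concave for every gate that obeys detailed balance.}

\subsection{Results for the optimal resetting rate}

In sections 4.1 and 5.1 we prove, independently of what follows here, that
\begin{equation}\label{cvx}
\Phi''(r)>0\quad\text{for all } r>0
\end{equation}
in both geometries and for every $x_r$. Let $r_-$ be the minimizer of $\Phi(r)$ and $r_+$ the minimizer of $\Phi(r)/r$. Neither depends on the gate or on $\kappa$.

\begin{result}
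Suppose that the gate obeys detailed balance. In geometries {\rm(I)} and {\rm(II)}, for any reactivity $\kappa$, the following hold.
\begin{itemize}
\item[(a)] There is a unique $\ropt\geq0$ such that $T_r$ is strictly decreasing for $r<\ropt$ and strictly increasing for $r>\ropt$.
\item[(b)] $r_-\leq\ropt\leq r_+$.
\item[(c)] In {\rm(II)}, $\ropt>0$. In {\rm(I)}, $\ropt>0$ if and only if ${\rm CV}>1$.
\item[(d)] In {\rm(I)}, $T_r/T_0<\Phi(r)$ for all $r>0$. Moreover, $\ropt>0$ for all such gates and all $\kappa$ if and only if $x_r\leq x_-:=1-1/\sqrt3$.
\end{itemize}
\end{result}

\begin{proof}
(a) Let $r_1<r<r_2$ and $c=\max(T_{r_1},T_{r_2})$. The function $\Phi-cC$ is strictly convex and nonpositive at $r_1$ and $r_2$. It is therefore negative at $r$, that is, $T_r<\max(T_{r_1},T_{r_2})$. In addition $T_r$ is continuous, and $T_r\geq\Phi W$. This lower bound diverges as $r\to\infty$, and in (II) also as $r\to0$. So a minimizer exists, and the strict inequality gives its uniqueness and the monotonicity on each side.

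(b) The same argument applies to $\Phi$ and to $\Phi/r$, so $r_\pm$ are well defined. For $r<r_-$, both $\Phi$ and $1/C$ decrease. For $r>r_+$, $\Phi/r$ is strictly increasing, and $r/C$ is nondecreasing because $C$ is positive and concave.

(c) The statement for (II) follows from the divergence at $r=0$. In (I), suppose that $T_r<T_0$ for some $r$. The convex function $\Phi-T_0C$ vanishes at zero and is negative at $r$, so its right derivative at zero is negative. Hence so is that of $T_r$, and ${\rm CV}>1$. The converse was noted in section 2.

(d) The bound holds because $\Phi(0)=1$ and $W+S$ is strictly decreasing. From (\ref{G}),
\begin{equation}\label{c1}
c_1:=\Phi'(0)=\tfrac16\big[1-3(1-x_r)^2\big],
\end{equation}
which is nonpositive exactly when $x_r\leq x_-$. The initial slope of $T_r$ is $c_1T_0+W'(0)+S'(0^+)$, and this is negative if $c_1\leq0$. If $c_1>0$, take $\kappa$ constant, so that $S=1/\kappa$. The slope is then positive for small $\kappa$, and $\ropt=0$ by (c).
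\end{proof}

A unique minimizer in a fixed compact interval varies continuously with the function being minimized. Thus $\ropt$ cannot jump under any change of the gate that preserves detailed balance and changes $T_r$ continuously.

\section{Gated target on an interval}

Throughout this section $y=1-x_r\in[0,1)$ and $\eta=\sqrt r$, so that
\begin{equation}\label{PhiI}
\Phi(r)=\frac{\sinh\eta}{\eta\cosh\eta y},\qquad
\Gamma(s)=\int_0^\infty\e^{-st}p(t)\,dt,\qquad p(t)=1+2\sum_{n\geq1}\e^{-n^2\pi^2t}.
\end{equation}

\subsection{Convexity of $\Phi$}

Expanding (\ref{PhiI}) gives $\Phi''(0)=(1-5y^2)^2/60$. This vanishes at $y^2=1/5$, so the estimates have to be sharp at small $r$. We distinguish three cases.

\paragraph{Case 1: $y\geq1/2$.} The addition formula gives
\[
\Phi=\frac{2\sinh\eta x_r}{\eta}+\int_0^{y-x_r}\frac{\cosh\eta z}{\cosh\eta y}\,dz .
\]
The first term is a power series in $r$ with positive coefficients. The integrand is the Laplace transform of the exit time from $(-y,y)$ starting at $z$, so it is convex in $r$. Hence $\Phi''>0$.

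\medskip
For the other cases let $\delta=\eta\,d/d\eta$, so that $4r^2\Phi''=\delta(\delta-2)\Phi$. Put $v=\eta y$, $P=\eta\coth\eta-1$ and $Q=v\tanh v$. Then $\delta\ln\Phi=P-Q$, and
\begin{equation}\label{FI}
F:=\frac{4r^2\Phi''}{\Phi}=(P-Q)^2+U-V,
\end{equation}
where
\[
U=2Q-\delta Q=Q-\frac{v^2}{\cosh^2v},\qquad V=2P-\delta P=P-1+\frac{\eta^2}{\sinh^2\eta}.
\]

\paragraph{Case 2: $\eta\geq3$.} Completing the square,
\[
F=\Big(P-Q-\frac12\Big)^2+\frac34-\frac{v^2}{\cosh^2v}-\frac{\eta^2}{\sinh^2\eta}.
\]
We have $\cosh v\geq1+v^2/2\geq\sqrt2\,v$ and $\eta^2/\sinh^2\eta\leq9/\sinh^23<1/10$. So $F>0$.

\paragraph{Case 3: $y\leq1/2$ and $\eta\leq3$.} Let $d_n=(2v)^{2n+1}/(2n+1)!$. Taylor expansion gives
\[
R_1:=\frac{Q^2}{U}=\frac{v(\cosh2v-1)}{\sinh2v-2v}=\frac{\sum_{n\geq1}(n+\frac12)d_n}{\sum_{n\geq1}d_n},
\]
with $R_1=3/2$ if $v=0$. For integers $n\geq2$ we have $20(n-1)\leq2n(2n+1)$, and hence $(n-1)d_n\leq(v^2/5)d_{n-1}$. Therefore
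\begin{equation}\label{R1}
R_1-\frac32\leq\frac{v^2}5\leq\frac r{20}.
\end{equation}
Similarly, with $b_n=(n-2)(2\eta)^{2n}/(2n)!$,
\[
R_2:=\frac{P^2}{V}=\frac{(\eta\cosh\eta-\sinh\eta)^2}{\eta\sinh\eta\cosh\eta+\eta^2-2\sinh^2\eta}
=\frac{\sum_{n\geq3}(n-\frac12)b_n}{\sum_{n\geq3}b_n}.
\]
Since $b_4/b_3=r/7$ and $r\leq9$,
\begin{equation}\label{R2}
R_2-\frac52\geq\frac{b_4}{b_3+b_4}=\frac r{7+r}\geq\frac r{16}.
\end{equation}
Thus $R_2>1+R_1$. The Cauchy--Schwarz inequality now gives
\[
F=(P-Q)^2+\frac{Q^2}{R_1}-\frac{P^2}{R_2}\geq\frac{P^2}{1+R_1}-\frac{P^2}{R_2}>0 .
\]
This proves (\ref{cvx}) in geometry (I).

\subsection{Results for the two-state gate}

Fix $\alpha$ and $x_r$, and vary $\beta$ as in \cite{B20}. Let
\[
\Delta(\beta)=\min_{r\geq0}T_r/T_0,
\]
so that $1-\Delta$ is the relative gain at the optimal rate. By Result 1(b), $\Delta$ is continuous in $\beta$. Let ${\mathcal B}=\{\beta\geq0:\Delta(\beta)<1\}$ be the set of closing rates at which resetting helps, and put $x_+=1-1/\sqrt5$. With $c=\Delta(0)$, which depends only on $x_r$, define
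\[
\xi(r)=\Phi(r)W(r)-cW(0)\geq0,\qquad \zeta(r,\gamma)=c\,\Gamma(\gamma)-\Phi(r)\Gamma(r+\gamma),
\]
\begin{equation}\label{alphac}
\alpha_c(x_r)=\sup\Big\{\frac{\gamma\,\zeta}{\xi+\zeta}:\ r>0,\ \gamma>0,\ \zeta>0\Big\}.
\end{equation}

\begin{result}
For every $x_r\in(0,1]$ we have $0<\alpha_c<\infty$, and the following hold.
\begin{itemize}
\item[(a)] $\Delta(\infty):=\lim_{\beta\to\infty}\Delta(\beta)=\min_r\Phi(r)$. This is less than one if and only if $x_r<x_-$.
\item[(b)] If $\alpha<\alpha_c$, then $\Delta$ attains its minimum at some $\beta\in(0,\infty)$, and this minimum is strictly below both $\Delta(0)$ and $\Delta(\infty)$. If $\alpha\geq\alpha_c$, then $\Delta(\beta)\geq\Delta(0)$ for all $\beta$.
\item[(c)] There are finite thresholds $\beta_\pm$, depending on $\alpha$ and $x_r$, such that
\[
{\mathcal B}=\begin{cases}
[0,\infty), & x_r\leq x_-,\\
[0,\beta_+), & x_-<x_r<x_+,\\
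(\beta_-,\beta_+), & x_r\geq x_+,\ \alpha<\alpha_c,\\
\emptyset, & x_r\geq x_+,\ \alpha\geq\alpha_c .
\end{cases}
\]
Here $\beta_+>0$. In the third case $\beta_-<\beta_+$, and $\beta_->0$ unless $x_r=x_+$.
\end{itemize}
\end{result}

\begin{proof}
(a) Since $1/\Gamma$ is positive and concave, $s\Gamma(s)$ is nondecreasing. Hence
\begin{equation}\label{m}
\frac{\Phi(r)\Gamma(r+\gamma)}{\Gamma(\gamma)}\geq m(\gamma):=\min_{r'\geq0}\frac{\gamma\,\Phi(r')}{\gamma+r'} .
\end{equation}
As $\gamma\to\infty$ we have $m(\gamma)\to\min\Phi$, because the superlinear growth of $\Phi$ keeps the minimizers bounded. Let $\vartheta=\beta\Gamma(\gamma)/(\alpha T_0)$ be the fraction of $T_0$ that is due to the gate. Equation (\ref{two}) and Result 1(d) give
\[
\vartheta\,m(\gamma)\leq\Delta(\beta)\leq\min\Phi .
\]
Now $\beta\Gamma(\gamma)\sim\sqrt\beta$, so $\vartheta\to1$ as $\beta\to\infty$. This gives the limit. By convexity, $\min\Phi<1$ exactly when $c_1<0$.

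(b) By (\ref{two}), the inequality $T_r<cT_0$ reads $(\gamma/\alpha-1)\zeta>\xi$. For $\gamma\geq\alpha$, this holds exactly when $\zeta>0$ and $\alpha<\gamma\zeta/(\xi+\zeta)$. The last condition itself forces $\gamma>\alpha$. So some $\beta$ has $\Delta(\beta)<\Delta(0)$ if and only if $\alpha<\alpha_c$. In that case the minimum is attained, since $\Delta$ is continuous and $\Delta(0)\leq\min\Phi=\Delta(\infty)$.

For fixed $r>0$, $\zeta\to\infty$ as $\gamma\to0$, and so $\alpha_c>0$. To see that $\alpha_c<\infty$, it is enough to show that $m(\gamma)\geq c$ for large $\gamma$, since (\ref{m}) then gives $\zeta\leq0$ for all $r$. If $c_1>0$, then $\Phi\geq1+c_1r$, and $m(\gamma)=1\geq c$ for $\gamma\geq1/c_1$. If $c_1\leq0$, then Result 1(d) gives $c<\min\Phi$, and we use $m(\gamma)\to\min\Phi$.

(c) The first case is Result 1(d), so assume $c_1>0$. The initial slope of the ungated MFPT $\Phi W=(\cosh\eta/\cosh\eta y-1)/r$ is
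\[
c_0=(1-y^2)(1-5y^2)/24,
\]
which has the sign of $x_r-x_+$. By Result 1(c), $\beta\in{\mathcal B}$ if and only if
\begin{equation}\label{J}
J(\beta):=\alpha\,\partial_rT_r\big|_{r=0}=\alpha c_0+\beta\,[c_1\Gamma(\gamma)+\Gamma'(\gamma)]<0 .
\end{equation}
Note that $J(0)=\alpha c_0$ and that $J\sim c_1\sqrt\beta$ as $\beta\to\infty$. For $\beta>0$,
\[
J(\beta)=\beta\int_0^\infty\e^{-\beta t}g(t)\,dt,\qquad g(t)=\alpha c_0-(t-c_1)\,p(t)\,\e^{-\alpha t}.
\]
We use Descartes' rule for Laplace transforms \cite[Part V]{PS76}: the number of zeros of the transform in $\beta>0$, counted with multiplicity, is at most the number of sign changes of $g$.

If $c_0\leq0$, then $g$ is decreasing on $(0,c_1]$ and negative afterwards. So $J$ has at most one positive zero. For $c_0<0$ this gives ${\mathcal B}=[0,\beta_+)$. For $c_0=0$ the set ${\mathcal B}$ is $(0,\beta_+)$ or is empty.

If $c_0>0$, then $g>0$ on $(0,c_1]$. We show below that
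\begin{equation}\label{logp}
t^2(\ln p)''<1\quad\text{for all }t>0 .
\end{equation}
It follows that $(t-c_1)p(t)\e^{-\alpha t}$ is strictly log-concave on $t>c_1$, and $g$ changes sign at most twice. Since $J$ is positive at $\beta=0$ and for large $\beta$, the set ${\mathcal B}$ is empty or is an interval $(\beta_-,\beta_+)$ with $\beta_->0$. Whenever $c_0\geq0$ we have $\Delta(0)=1$, so by (b) the set is nonempty exactly when $\alpha<\alpha_c$.

It remains to check (\ref{logp}). For $t\geq1/\pi$, put $z_n=n^2\pi^2t\geq\pi n^2$. As $p\geq1$,
\[
t^2(\ln p)''\leq t^2p''=2\sum_{n\geq1}z_n^2\e^{-z_n}\leq2\pi^2\sum_{n\geq1}n^4\e^{-\pi n^2}<0.87 .
\]
For $t\leq1/\pi$, Jacobi's identity gives $p=(\pi t)^{-1/2}(1+2\sum_{n\geq1}\e^{-z_n})$, where now $z_n=n^2/t\geq\pi n^2$. In the same way,
\[
t^2(\ln p)''\leq\frac12+2\sum_{n\geq1}(z_n^2-2z_n)\e^{-z_n}<\frac12+0.32+0.01 .
\]
Here we used that $(z^2-2z)\e^{-z}<0.16$ for $z>0$, its maximum being at $z=2+\sqrt2$.
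\end{proof}

Result 2 proves the existence of the peak in the gain reported in \cite{B20} and identifies exactly when it occurs. It also shows that the disappearance of the gain at large $\beta$, seen there for $x_r=0.5$ and $x_r=1$, does not take place when $x_r<x_-\approx0.423$. For $x_r>x_+\approx0.553$ and $\alpha<\alpha_c$, the resetting transition is re-entrant, with exactly two transition points given by the zeros of (\ref{J}).

The peak is not caused by the closed fraction $\rho_0=\beta/\gamma$ alone. At fixed $\gamma$, each ratio $T_r/T_0$ is an affine function of $\vartheta$, and $\vartheta$ increases with $\rho_0$. Hence $\Delta$ is concave in $\vartheta$ and has no strict interior minimum. The peak appears at fixed $\alpha$ because raising $\beta$ also speeds up the relaxation of the gate.

\subsection{Results for gates without detailed balance}

Consider any gate on the interval that has one absorbing state $o$, all other states being reflecting. Let $P_o(t)$ be the probability that the gate is in $o$ at time $t$ given that it starts there, and put $\chi=P_o/\rho_o-1$. This function decays exponentially. Equation (\ref{flux}) is now a scalar equation. Letting $\kappa_o\to\infty$, it gives $1/j_o=\int_0^\infty\e^{-st}p(t)P_o(t)dt$. Hence (\ref{TWS}) holds with
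\begin{equation}\label{Sirr}
S(r)=\int_0^\infty\e^{-rt}p(t)\chi(t)\,dt .
\end{equation}
Multiply all the rates of the gate by $\epsilon$, so that $\chi(t)$ becomes $\chi(\epsilon t)$, and let $\sigma(u)=\int_0^\infty\e^{-ut}\chi(t)dt$. Since $p-1$ and $t(p-1)$ are integrable,
\[
S(\epsilon u)=\epsilon^{-1}\sigma(u)+O(1),\qquad S'(\epsilon u)=\epsilon^{-2}\sigma'(u)+O(1).
\]
Thus, for each fixed $u\geq0$, as $\epsilon\to0$,
\begin{equation}\label{slow}
\epsilon\,T_{\epsilon u}\to\sigma(u),\qquad \epsilon^2\,\partial_rT_r\big|_{r=\epsilon u}\to\sigma'(u).
\end{equation}

Now let the gate consist of $n$ one-way loops through $o$, each containing two closed states. Loop $i$ is entered at rate $k_i$, and each of its closed states is left at rate $1/\tau_i$. A renewal argument shows that the Laplace transform of $P_o$ is the reciprocal of $u+\sum_ik_i[1-(1+u\tau_i)^{-2}]$. Therefore
\begin{equation}\label{h}
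\sigma(u)=\frac1{h(u)}-\frac1u,\qquad h=w_0u+\sum_{i=1}^nw_ih_{\tau_i},\qquad h_\tau(u)=\frac{1-(1+u\tau)^{-2}}{2\tau},
\end{equation}
where $w_0=\rho_o$ and $w_i=2\rho_ok_i\tau_i$. Any positive weights with sum one can be realized by choosing the $k_i$.

\begin{result}
Fix $x_r\in(0,1]$.
\begin{itemize}
\item[(a)] There are cyclic three-state gates for which ${\rm CV}<1$ while $\min_rT_r/T_0$ is arbitrarily small.
\item[(b)] For every $n\geq1$ there is a gate with $2n+1$ states for which $T_r$ has at least $n+1$ local minima on $[0,\infty)$.
\end{itemize}
\end{result}

\begin{proof}
(a) Take one loop, with $\tau_1=1$ and $k_1=k>4$. Then
\[
\sigma(u)=\frac{k(3+2u)}{(1+u)^2+k(2+u)},\qquad \sigma'(0)=\frac{k(k-4)}{(1+2k)^2}>0 .
\]
By (\ref{slow}), for small $\epsilon$ the initial slope of $T_r$ is positive, so ${\rm CV}<1$. Also $T_0\sim\sigma(0)/\epsilon$. On the other hand, (\ref{Sirr}) gives $T_1\leq\Phi(1)\Gamma(1)/\rho_o$ for all $\epsilon$.

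(b) For $u>0$, the sign of $\sigma'$ is that of $H=h^2-u^2h'$. Start from $h=u$ and apply the following two steps alternately, $n$ times each.
\begin{enumerate}
\item Replace the linear term $wu$ of $h$ by $wh_\tau$. The new $h$ has a positive limit as $u\to\infty$, while $u^2h'\to0$. So $H>0$ for large $u$.
\item Replace $h$ by $(1-w)h+wu$, where $0<w<1$. Then $H/u^2\to w^2-w$ as $u\to\infty$. So $H<0$ for large $u$.
\end{enumerate}
As $\tau\to0$ in step 1, or $w\to0$ in step 2, the new $h$ and $h'$ converge pointwise to the old ones. We can therefore keep the strict sign of $H$ at the finitely many points already chosen, and add one new point to their right. We end with a function of the form (\ref{h}) and points $u_1<\dots<u_{2n}$ at which $\sigma'$ has the signs $+,-,\dots,+,-$. By (\ref{slow}), $\partial_rT_r$ has the same signs at the points $\epsilon u_i$ when $\epsilon$ is small. Since $T_r\to\infty$ as $r\to\infty$, there is a local minimum in $[0,\epsilon u_1)$, and another after each of the $n$ points of negative slope.
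\end{proof}

Every two-state chain obeys detailed balance, so three is the smallest number of states for which (a) is possible.

\section{Gated spherical target}

\subsection{Convexity of $\Phi$}

We need some inequalities for Bessel functions. We obtain them by comparison arguments for a Riccati equation, a method used for such ratios in \cite{Segura11,RAS16}. For $z>0$ and real $\mu$, let $\delta=z\,d/dz$ and
\[
k_\mu=\frac{zK_{\mu-1}(z)}{K_\mu(z)},\qquad q_\mu=\frac{z^2}{k_\mu},\qquad \theta_\mu=\delta\ln q_\mu .
\]
We have $k_\mu/z\to1$ as $z\to\infty$. Also, $k_\mu$ is nonincreasing in $\mu$, because $K_\mu(z)=\int_0^\infty\e^{-z\cosh t}\cosh\mu t\,dt$ is log-convex in $\mu$. The recurrence relations give $\delta\ln K_\mu=-\mu-k_\mu$ and $\delta k=k^2+2\mu k-z^2$, where we drop the index $\mu$. Applying $\delta$ once more and eliminating $z^2$ yields
\begin{equation}\label{ric}
\delta k=(2-\theta)k,\qquad \delta\theta=\theta^2+2(\mu-1)\theta-2k(1-\theta).
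\end{equation}
We claim that
\begin{align}
&0<\theta\leq2,\qquad (1-\theta)k\geq\theta(\theta+\mu-2) &&\text{for all real }\mu,\label{B1}\\
&\frac{k}{k+\mu-\frac12}\leq\theta\leq1 &&\text{for }\mu\geq\tfrac12,\label{B2}\\
&\theta_{\mu'}<\theta_\mu &&\text{for }\mu'>\mu\geq\tfrac12.\label{B3}
\end{align}

As in (\ref{dir}), $q_\mu$ is the minimum of $\int_1^\infty x^{2\mu-1}(g'^2+z^2g^2)dx$ subject to $g(1)=1$. So it is a positive, increasing and concave function of $z^2$. This gives $0<\theta\leq2$ and $\delta(\delta-2)q\leq0$. The latter reads $\delta\theta+\theta^2-2\theta\leq0$, which by (\ref{ric}) is the remaining inequality in (\ref{B1}).

For the other two claims we use a simple observation. Suppose that $\delta Y\leq b(z)Y$ on $(0,\infty)$, where $b$ is continuous and $b/z\to2$ at infinity, and that $Y\geq-{\rm const}\,(1+z)$. Then $Y\geq0$. Indeed, $Y\exp(-\int b\,dz/z)$ is nonincreasing, so a negative value of $Y$ would force $Y\to-\infty$ exponentially fast. We apply this three times, using (\ref{ric}).

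First, $Y=1-\theta$ satisfies
\[
\delta Y=(2k+2\mu-Y)Y-(2\mu-1),
\]
so $\theta\leq1$ for $\mu\geq1/2$. Second, $Y=\theta(k+\mu-\frac12)-k$ satisfies
\[
\delta Y=(2k+2\mu-2+\theta)Y-k(1-\theta)(3-\theta),
\]
and the last term is nonpositive by the first step. This completes (\ref{B2}). Third, $Y=\theta_\mu-\theta_{\mu'}$ satisfies
\[
\delta Y=(2k_\mu+2\mu-2+\theta_\mu+\theta_{\mu'})Y-2(\mu'-\mu)\theta_{\mu'}-2(k_\mu-k_{\mu'})(1-\theta_{\mu'}).
\]
Hence $Y\geq0$. At a zero of $Y$ we would have $\delta Y<0$, which is impossible, and (\ref{B3}) follows.

We return to the search problem, where $\nu=d/2-1\geq-1/2$ and $\eta=\sqrt r$. By (\ref{G}),
\[
\Phi\propto\frac{K_{\nu+1}(\eta a)}{\eta K_\nu(\eta x_r)}.
\]
Write $k,\theta$ for $k_\nu,\theta_\nu$ evaluated at $\eta x_r$, and $\hat k,\hat\theta$ for $k_{\nu+1},\theta_{\nu+1}$ evaluated at $\eta a$. Then $\delta\ln\Phi=k-\hat k-2$, and (\ref{ric}) gives
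\begin{equation}\label{FII}
F:=\frac{4r^2\Phi''}{\Phi}=(k-\hat k-2)^2+4-\theta k+\hat\theta\hat k .
\end{equation}
Set $\lambda=\min(\theta,1)$ and $\Lambda=2\lambda-\lambda^2\in(0,1]$. By (\ref{B2}) with $\mu=\nu+1$, and two completed squares,
\[
\hat\theta\hat k\geq\frac{\hat k^2}{\hat k+\nu+\frac12}\geq\Lambda\hat k-\lambda^2(\nu+\tfrac12),\qquad
(k-\hat k-2)^2\geq\Lambda(k-\hat k-2)-\frac{\Lambda^2}4 .
\]
When these are inserted into (\ref{FII}), the terms in $\hat k$ cancel. Since $\Lambda-\theta=\lambda(1-\theta)$ and $4-2\Lambda-\Lambda^2/4\geq7/4$, we find from (\ref{B1}) that
\[
F\geq\tfrac74+\lambda(1-\theta)k-\lambda^2(\nu+\tfrac12)\geq\tfrac74+\lambda\theta(\theta+\nu-2)-\lambda^2(\nu+\tfrac12).
\]
If $\theta\leq1$, the right-hand side equals $\frac74-\theta^2(\frac52-\theta)\geq\frac14$. If $\theta\geq1$, it equals $\frac14+(\theta-1)(\theta-1+\nu)\geq\frac3{16}$, because $\nu\geq-1/2$. This proves (\ref{cvx}) in geometry (II) and completes the proof of Result 1.

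\subsection{Results for the dependence on dimension}

The rates $r_-$ and $r_+$ are the solutions of $\delta\ln\Phi=0$ and $\delta\ln\Phi=2$. For $d=3$,
\[
\delta\ln\Phi=\eta(x_r-a)-2+\frac{\eta a}{1+\eta a}.
\]
Hence $1<(x_r-a)\sqrt{\ropt}<4$ for every patch pattern and every gate that obeys detailed balance.

For the two-state gate, (\ref{two}) shows that gating multiplies the mean number of attempts by
\begin{equation}\label{Ad}
{\mathcal A}_d:=\frac{1+rT_r(\beta)}{1+rT_r(0)}=1+\frac\beta\alpha\,\frac{\Gamma(r+\gamma)}{\Gamma(r)},
\end{equation}
where $T_r(0)$ denotes the MFPT at $\beta=0$. This factor does not depend on $x_r$.

\begin{result}
Fix $r,\alpha,\beta>0$ and $x_r>a>0$. Both ${\mathcal A}_d$ and the delay $T_r(\beta)-T_r(0)$ increase strictly with $d$. Moreover,
\[
{\mathcal A}_1=1+\frac\beta\alpha\sqrt{\frac r{r+\gamma}},\qquad \lim_{d\to\infty}{\mathcal A}_d=1+\frac\beta\alpha=\frac1{\rho_1}.
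\]
\end{result}

\begin{proof}
Equation (\ref{G}) gives $\Gamma(s)=a/q_{d/2}(a\sqrt s)$, and
\[
\frac{\Gamma(r+\gamma)}{\Gamma(r)}=\exp\Big(-\int_{a\sqrt r}^{a\sqrt{r+\gamma}}\theta_{d/2}(z)\frac{dz}z\Big),\qquad
\frac{\Gamma(r)}{G(x_r,r)}=\exp\Big(\int_{a\sqrt r}^{x_r\sqrt r}q_{d/2}(z)\frac{dz}z\Big).
\]
The first ratio increases strictly with $d$ by (\ref{B3}). The second is nondecreasing in $d$, since $k_\mu$ is nonincreasing in $\mu$. The delay equals $({\mathcal A}_d-1)\Gamma(r)/[rG(x_r,r)]$, so both monotonicity statements follow. For $d=1$ we have $q_{1/2}=z$. For $d\geq3$, the recurrence relation gives $q_{d/2}=d-2+k_\nu$ with $0<k_\nu\leq k_{1/2}=z$. So the first ratio tends to one as $d\to\infty$.
\end{proof}

Thus the amplification seen in \cite{B20} for $d=1,2,3$ occurs in all dimensions and for all parameter values, but as a multiplicative effect it saturates. In high dimension, a searcher that finds the gate closed is unlikely to return before the next reset, so only the probability $\rho_1$ of finding it open matters.

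\section{Discussion}

We have shown that, for a wall or a sphere, detailed balance of the gate guarantees a single optimal resetting rate and makes the CV criterion exact, however many conformations and reactive patches the target has. The proof separates the geometry from the chemistry. The geometry enters through the convexity of the inverse stationary density $\Phi$, and the chemistry through the variational formula (\ref{Cvar}), which never has to be solved. Result 3 shows that the assumption of detailed balance is essential. Within this model, a second minimum of $T_r$, or a gain from resetting when ${\rm CV}<1$, is therefore evidence that the gate is driven out of equilibrium.

Several questions remain open. Result 2 determines when the gain has an interior peak and shows that it is positive on a single interval, but we have not proved that it has only one local maximum as a function of $\beta$. Our arguments also rely on the reset rule of \cite{B20}. They do not cover a gate that keeps running through resets \cite{MB21,B26,Biswas23}, or a patchy target whose orientation is retained. Finally, section 3 uses the geometry mainly through its symmetry, the condition $A'\geq0$, and the inequality (\ref{cvx}). It would be interesting to know whether (\ref{cvx}) holds in a bounded spherical shell, since the uniqueness of the optimal rate would then follow there as well.

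\end{document}
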